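\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\newcommand{\TR}{T_{\rm RH}}
\newcommand{\xR}{x_{\rm RH}}
\newcommand{\bR}{\beta_{\rm RH}}

\title{\boldmath A thermodynamic floor for the reheating temperature: Freeze-in, Freeze-out and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{If the Dark Matter (DM) is produced from the thermal bath, the reheating temperature $\TR$ cannot be arbitrarily low. Existing limits come from solving the Boltzmann equation for a chosen set of reactions. We derive one that holds for every such choice. For an initially empty sector of massive particles, with any unitary collision term and without kinetic equilibrium, the $H$-theorem bounds the relic density in terms of the mass spectrum alone. For states of a common mass $m$, the bound is $Y_\infty\le e^{1+3\TR/m}\,Y^{\rm eq}(\TR)$, up to small and explicit corrections. The yield can indeed exceed $Y^{\rm eq}(\TR)$. If the rates may depend arbitrarily on temperature, the optimal factor for $m\gg\TR$ is $2$ when no reaction involves more than two dark particles, and $e$ as soon as three can take part. For a 100~GeV particle with two spin states, the resulting limit is $\TR\ge m/26.52$, and within this class of kinetics it cannot be improved by more than $0.5\%$.}

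\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}

The abundance of Dark Matter (DM) is known to about one percent~\cite{Planck}, while its mass and its couplings to the Standard Model (SM) are not known at all. The two standard explanations of this abundance, freeze-out~\cite{Gondolo} and freeze-in~\cite{Hall}, both draw the DM from the thermal bath. Both therefore depend on how hot the bath has been, and observations require only that the reheating temperature $\TR$ exceed a few MeV. Production at low $\TR$ has accordingly been studied at length~\cite{Giudice,Drees06,Cosme,Silva,Goudelis,Belanger}.

These studies show that a stronger coupling cannot compensate indefinitely for a colder bath. Drees, Iminniyaz and Kakizaki~\cite{Drees07} solved the rate equation of a single species with $\langle\sigma v\rangle=a+6b/x$. For $m_\chi=100$~GeV they read off the limit $\TR\ge m_\chi/23$, valid for all such cross sections. Cosme, Costa and Lebedev~\cite{Cosme} found that the freeze-in and freeze-out solutions of the Higgs portal join at a critical coupling, and a similar joining occurs in the inert doublet model~\cite{Belanger}. The paper that prompted ours, by Choudhury, Jha and Sahu~\cite{CJS}, established numerically a minimum temperature $\TR^{\rm min}$ for a Dirac fermion with a vector mediator. Its authors argued that such a minimum is generic, and that it is determined by the mass spectrum.

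Each of these results rests on a particular collision term, and the obvious argument for extending them does not work. For one species in kinetic equilibrium, the yield falls whenever it exceeds its equilibrium value, so it never rises above $Y^{\rm eq}(\TR)$. In a richer sector, the yield can grow while it lies above equilibrium, as in bouncing DM~\cite{Bounce}. It can also be multiplied by reactions among the dark particles~\cite{Reproductive,Exponential}, and it can be sensitive to the momentum distribution~\cite{Chatterjee}. One might thus hope to evade the limit by enlarging the dark sector or its set of interactions.

In this work, we determine how much can be gained in this way. We allow any spectrum of massive states, reactions of any multiplicity, $CP$ violation, quantum statistics and arbitrary momentum distributions. We prove an upper bound on the relic density, Eq.~\eqref{eq:main}, in which no coupling appears. It turns the expectation of ref.~\cite{CJS} into a general result, with $\TR^{\rm min}$ bounded by an explicit formula. We also construct collision terms which show that the leading term of the bound is optimal for every spectrum. For a single mass, this term is $e\,Y^{\rm eq}(\TR)$. If only annihilations, coannihilations and conversions are allowed, the optimal value is $2\,Y^{\rm eq}(\TR)$.

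Our tools are the $H$-theorem, in the form that follows from unitarity~\cite{Weinberg}, and the Gibbs variational principle. The idea of bounding a kinetic overshoot by the free energy comes from chemistry, where the states attainable at fixed temperature and volume have been analysed by Gorban~\cite{GorbanOver,GorbanTree}. The cosmological problem differs in that the expansion keeps feeding free energy into the dark sector, without limit. Our main task is to show that almost none of it can be turned into additional particles.

We derive the bounds in Section~\ref{sec:relic}, and construct the models that approach them in Section~\ref{sec:model}. Section~\ref{sec:pheno} converts them into limits on $\TR$ and compares these with earlier results. Section~\ref{sec:sum} contains our conclusions.

\section{Relic-density estimation}
\label{sec:relic}

We adopt the cosmology of ref.~\cite{CJS}. The bath appears at $T=\TR$ and stays in equilibrium, with vanishing chemical potentials. Its entropy is conserved,\footnote{As is customary, we neglect the back reaction of the dark sector on the bath. In the cases of interest, the former carries a fraction of order $10^{-10}$ of the energy near $\TR$.}
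\begin{equation}
s=\frac{2\pi^2}{45}\,g_{*s}(T)\,T^3,\qquad s\,a^3={\rm const},
\label{eq:entropy}
\end{equation}
where $a$ is the scale factor. Since $g_{*s}$ does not increase as $T$ falls, $aT$ never decreases. The expansion rate $H>0$ is arbitrary.

Any new particle that is always in equilibrium is counted as a part of the bath. The others form the dark sector, which is empty at $\TR$ and has no source other than the bath. It comprises finitely many species $i$, with $g_i$ internal states and constant masses $m_i\ge m>0$, where $m$ is the smallest mass. We write $\beta=1/T$ and $\xR=m/\TR$, and assume that $\xR>1$. One-particle states are labelled by $A=(i,\mathbf p)$, with
\begin{equation}
\int_A\equiv\sum_i g_i\int\frac{d^3p}{(2\pi)^3},\qquad E=\sqrt{p^2+m_i^2}\ .
\end{equation}
The occupation numbers obey
\begin{equation}
D_tf_A=C_A[f],\qquad D_t\equiv\partial_t-Hp\,\partial_p\ ,
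\label{eq:boltz}
\end{equation}
and we consider solutions of finite energy density that are regular enough for differentiation under the integral sign.

To describe a general collision term, we define
\begin{equation}
r_A=\frac{f_A}{1\pm f_A}\,e^{\beta E},\qquad R_\alpha=\prod_{A\in\alpha}r_A,\qquad R_\emptyset=1 ,
\end{equation}
where the upper sign refers to bosons and $\alpha$ is any collection of dark particles. In equilibrium, $r_A=1$. Consider a reaction whose initial and final states have the dark contents $\alpha$ and $\alpha'$. As every bath particle has $r=1$, the statistical factor is
\begin{equation}
\prod_{\rm in}f\prod_{\rm out}(1\pm f)=R_\alpha\;e^{-\beta E_{\rm tot}}\prod_{\rm in,\,out}(1\pm f)\ .
\end{equation}
After integrating over the bath momenta, the rate per unit volume is $w_{\alpha\alpha'}R_\alpha$ with $w_{\alpha\alpha'}\ge0$. For any function $\psi_A$, we then have
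\begin{equation}
\int_A\psi_A\,C_A=\sum_{\alpha,\alpha'}w_{\alpha\alpha'}R_\alpha\,(\psi_{\alpha'}-\psi_\alpha),\qquad \psi_\alpha\equiv\sum_{A\in\alpha}\psi_A\ ,
\label{eq:weak}
\end{equation}
where the sums include the phase-space integrals. Time-reversal invariance would give $w_{\alpha\alpha'}=w_{\alpha'\alpha}$. In its absence, unitarity still implies~\cite{Weinberg}
\begin{equation}
\sum_{\alpha'}w_{\alpha\alpha'}=\sum_{\alpha'}w_{\alpha'\alpha}\qquad\text{for every }\alpha\ .
\label{eq:unit}
\end{equation}
This is our only assumption about the interactions. The $w_{\alpha\alpha'}$ may depend in any manner on the momenta, on $T$ and on $f$.

\subsection{The free energy}

Choosing $\psi=\ln r$ in Eq.~\eqref{eq:weak} and using $\ln z\le z-1$, we obtain the $H$-theorem,
\begin{equation}
\int_A C_A\ln r_A\le\sum_{\alpha,\alpha'}w_{\alpha\alpha'}\,(R_{\alpha'}-R_\alpha)=0\ ,
\label{eq:H}
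\end{equation}
where the last step is Eq.~\eqref{eq:unit}. The quantity that it controls is the dark free energy in units of $Ts$,
\begin{equation}
F=\frac1s\int_A\big[\beta Ef-\sigma(f)\big],\qquad \sigma(f)=\pm(1\pm f)\ln(1\pm f)-f\ln f\ .
\end{equation}
Indeed, the derivative of the integrand with respect to $f$ is $\ln r$. As $a^3d^3p$ is constant along the free trajectories, Eqs.~\eqref{eq:boltz} and \eqref{eq:H} give
\begin{equation}
\frac{d}{dt}\big(a^3sF\big)\le a^3\int_Af\,D_t(\beta E),\qquad
D_t(\beta E)=\dot\beta\,\frac{m_i^2}{E}-\beta\,\frac{d\ln(aT)}{dt}\,\frac{p^2}{E}\ .
\label{eq:dF}
\end{equation}
The last term is never positive. Hence
\begin{equation}
\frac{dF}{d\beta}\le W,\qquad F(\bR)=0,\qquad W\equiv\frac1s\int_A\frac{m_i^2}{E}\,f=\frac{\rho_d-3P_d}{s}\ ,
\label{eq:work}
\end{equation}
where $\rho_d$ and $P_d$ are the dark energy density and pressure. Once the relic is cold, $W$ equals $\rho_{\rm DM}/s_0$, with $s_0$ the present entropy density. It is thus $W$ that we need to bound.

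It helps to look first at a dilute gas of one species, held at the temperature $\TR$ with no expansion. In kinetic equilibrium, its free energy is $F=Y[\ln(Y/Y^{\rm eq})-1]$. This vanishes at $Y=0$, is lowest at $Y=Y^{\rm eq}$, and vanishes again at $Y=eY^{\rm eq}$. The condition $F\le0$ therefore permits an overshoot by a factor of $e$. In the expanding Universe, however, $F$ grows like $\beta W$, and the argument needs to be refined.

\subsection{Arbitrary reactions}
\label{ssec:general}

For any $y>0$, maximizing over $f$ gives
\begin{equation}
\sigma(f)-yf\le\mp\ln\big(1\mp e^{-y}\big)\le\frac{e^{-y}}{1-e^{-y}}\ .
\label{eq:legendre}
\end{equation}
We use this with
\begin{equation}
y=\beta E-\lambda\,\frac{m_i^2}{E}\ ,
\end{equation}
where the auxiliary function $\lambda(\beta)$ solves
\begin{equation}
\frac{d\lambda}{d\beta}=1-\frac{3\lambda}{m\beta^2},\qquad \lambda(\bR)=\lambda_0\in(0,1/m]\ .
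\label{eq:lambda}
\end{equation}
The solution is positive, and so $d\lambda/d\beta<1$. It follows that $y\ge(\beta-\lambda)m\ge\xR-1$. Integrating Eq.~\eqref{eq:legendre} over the states, we find that at all times
\begin{equation}
\lambda W\le F+BZ,\qquad Z\equiv\frac1s\int_Ae^{-y},\qquad B\equiv\frac{1}{1-e^{1-\xR}}\ .
\label{eq:gibbs}
\end{equation}

The function $\lambda$ has been chosen so that $g_{*s}Z$ does not increase. To see this, note that $g_{*s}Z$ is a positive combination of the integrals $\int d^3q\,e^{-y}$, with $q=\beta p$. At fixed $q$, we have $\partial_\beta(\beta E)=m_i^2/E$ and $\partial_\beta E=-p^2/(\beta E)$. Using Eq.~\eqref{eq:lambda},
\begin{equation}
\frac{d}{d\beta}\int d^3q\;e^{-y}=\frac{\lambda m_i^2}{\beta}\int d^3q\;e^{-y}\left[\frac{p^2}{E^3}-\frac{3}{m\beta E}\right].
\label{eq:dZ}
\end{equation}
On the other hand, the integral of the divergence of $\mathbf p\,e^{-y}/E^2$ vanishes:
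\begin{equation}
\int d^3p\;e^{-y}\left[\frac{3}{E^2}-\frac{2p^2}{E^4}-\Big(\beta+\frac{\lambda m_i^2}{E^2}\Big)\frac{p^2}{E^3}\right]=0\ .
\end{equation}
Dropping two negative terms and using $E\ge m$, we get $\beta\int e^{-y}p^2/E^3\le(3/m)\int e^{-y}/E$. The right side of Eq.~\eqref{eq:dZ} is therefore not positive. Since $m_i^2/E\le m_i$, we conclude that
\begin{equation}
Z(\beta)\le Z_0\,\gamma(\beta),\qquad Z_0\equiv\sum_ie^{\lambda_0m_i}\,Y_i^{\rm eq}(\TR),\qquad \gamma(\beta)\equiv\frac{g_{*s}(\TR)}{g_{*s}(T)}\ ,
\label{eq:Zbound}
\end{equation}
where $Y_i^{\rm eq}$ is the Maxwell--Boltzmann yield,
\begin{equation}
Y_i^{\rm eq}(T)=\frac{45\,g_i}{4\pi^4g_{*s}}\Big(\frac{m_i}{T}\Big)^2K_2\Big(\frac{m_i}{T}\Big)\ .
\end{equation}

Equations~\eqref{eq:work}, \eqref{eq:gibbs} and \eqref{eq:Zbound} now combine into the linear inequality $dF/d\beta\le(F+BZ_0\gamma)/\lambda$. With the integrating factor $\Phi=\exp\int_{\bR}^\beta d\beta'/\lambda$, it gives
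\begin{equation}
F\le BZ_0\,\Phi\int_1^{\Phi}\frac{d\Phi'}{\Phi'^2}\,\gamma\ .
\end{equation}
Because $\lambda\le1/m+\beta-\bR$, we have $\Phi\ge1+m(\beta-\bR)$, so $\Phi$ grows without bound. We insert the bound on $F$ into Eq.~\eqref{eq:gibbs} and use the fact that $\gamma$ does not decrease:
\begin{equation}
W\le BZ_0\,\frac{\Phi}{\lambda}\left[\int_1^{\Phi}\frac{d\Phi'}{\Phi'^2}\,\gamma+\frac{\gamma(\beta)}{\Phi}\right]\le BZ_0\,\frac{\Phi}{\lambda}\int_1^{\infty}\frac{d\Phi'}{\Phi'^2}\,\gamma\ .
\label{eq:Wbound}
\end{equation}
At the point where $\Phi'=1+u$, we have $m\beta\le\xR+u$. The last integral is thus at most
\begin{equation}
\mathcal R\equiv\int_0^\infty\frac{du}{(1+u)^2}\;\frac{g_{*s}(\TR)}{g_{*s}\big(m/(\xR+u)\big)}\ ,
\label{eq:R}
\end{equation}
which equals unity for constant $g_{*s}$. Finally, Eq.~\eqref{eq:lambda} implies $d\ln(\Phi/\lambda)/d\beta=3/(m\beta^2)$, so that
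\begin{equation}
\frac{\Phi}{\lambda}\le\frac{e^{3/\xR}}{\lambda_0}\ .
\end{equation}

It remains to choose $\lambda_0$. The ratio $Z_0/\lambda_0$ is smallest at the unique root $\lambda_*$ of
\begin{equation}
\sum_iY_i^{\rm eq}(\TR)\,e^{\lambda_*m_i}\,(\lambda_*m_i-1)=0\ ,
\label{eq:root}
\end{equation}
and this root satisfies $\lambda_*\le1/m$, as required. We arrive at our main result:\footnote{The bound on $W$ holds at every instant. It suffices to apply it when the relic is cold and its comoving mass has stopped growing. If this happens before neutrino decoupling, the later splitting of the bath plays no role.}
\begin{equation}
\boxed{\;\frac{\rho_{\rm DM}}{s_0}\le B\,\mathcal R\,e^{3/\xR}\,\mathcal M,\qquad
\mathcal M\equiv\min_{\lambda_0>0}\,\frac{1}{\lambda_0}\sum_ie^{\lambda_0m_i}\,Y_i^{\rm eq}(\TR)\;}
\label{eq:main}
\end{equation}
for every collision term that obeys Eq.~\eqref{eq:unit}. Here $\rho_{\rm DM}$ is the total density of all the surviving dark species. If they all have the mass $m$, then $\lambda_*=1/m$ and
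\begin{equation}
Y_\infty\le B\,\mathcal R\;e^{1+3/\xR}\;Y^{\rm eq}(\TR)\ .
\label{eq:single}
\end{equation}
The factor $B$ accounts for Bose enhancement, and differs from unity by less than $10^{-10}$ for $\xR\ge25$. The entire subsequent expansion adds at most the factor $\mathcal R\,e^{3/\xR}$ to the static estimate.

\subsection{Pair reactions}
\label{ssec:pair}

A stronger bound holds if every reaction involves at most two dark particles, counting both sides. The allowed types are
\begin{equation}
\emptyset\leftrightarrow A,\qquad A\leftrightarrow A',\qquad\emptyset\leftrightarrow A+A'\ ,
\label{eq:pairs}
\end{equation}
each accompanied by any number of bath particles. They include annihilation, coannihilation, conversion and elastic scattering off the bath, but not the scattering of two dark particles off each other. In this subsection, we take $w_{\alpha\alpha'}=w_{\alpha'\alpha}$ and a constant $g_{*s}$.

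In place of the free energy, we use the $L^1$ distance from equilibrium, which is a familiar Lyapunov function for linear kinetics (see the survey in ref.~\cite{GorbanTree}; functions adapted to a given nonlinear mechanism are studied in ref.~\cite{GorbanLyap}). Let $f^{\rm eq}=(e^{\beta E}\mp1)^{-1}$ and
\begin{equation}
Q=\frac1s\int_A\big(|f-f^{\rm eq}|+f^{\rm eq}\big),\qquad \psi={\rm sign}(f-f^{\rm eq})={\rm sign}(r-1)\ .
\end{equation}
Then
\begin{equation}
\frac{dQ}{dt}=\frac1s\int_A\big[\psi\,C+(1-\psi)\,D_tf^{\rm eq}\big]\ .
\label{eq:dQ}
\end{equation}
By Eq.~\eqref{eq:weak}, the three types of reactions contribute positive multiples of
\begin{equation}
(1-r_A)\,\psi_A,\qquad(r_A-r_{A'})(\psi_{A'}-\psi_A),\qquad(1-r_Ar_{A'})(\psi_A+\psi_{A'})\ .
\end{equation}
The first two are clearly not positive. Nor is the third, because $\psi_A+\psi_{A'}>0$ requires $r_A,r_{A'}\ge1$, while $\psi_A+\psi_{A'}<0$ requires $r_A,r_{A'}\le1$. For constant $aT$, Eq.~\eqref{eq:dF} gives $D_t(\beta E)\ge0$, and so $D_tf^{\rm eq}\le0$.\footnote{For varying $g_{*s}$, the same argument adds $2\int dt\,s^{-1}\int_A\max(D_tf^{\rm eq},0)$ to the bound. Only the tail $p^2/E^2>\dot\beta/(\beta H)$ contributes to this term.}

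Thus $Q$ never increases. It starts at twice the equilibrium yield, and it is never smaller than the total yield. Consequently, at all times,
\begin{equation}
\sum_iY_i\le2\sum_iY_i^{\rm eq}(\TR)\ ,
\label{eq:two}
\end{equation}
where the equilibrium yields are now those of the appropriate statistics. No expansion in $1/\xR$ has been made.

\section{Models}
\label{sec:model}

We now show that neither the factor $2$ in Eq.~\eqref{eq:two} nor the scale $\mathcal M$ in Eq.~\eqref{eq:main} can be reduced. The models below are collision terms that obey detailed balance, with rates that are switched on in successive temperature windows and with no conserved dark charge. They establish optimality within the class of kinetic equations of Section~\ref{sec:relic}. We do not claim that they follow from a renormalizable Lagrangian. We use Maxwell--Boltzmann statistics, for which $r=fe^{\beta E}$.

We divide the dark phase space into finitely many cells $j$, each belonging to a single species, and denote the equilibrium yield of a cell at $\TR$ by $c_j$. A reaction is specified by the cells of its participants. We take $w_{\alpha\alpha'}=w_{\alpha'\alpha}$ to be proportional to the product of the $f^{\rm eq}$ of the participants, with the bath absorbing the mismatch in energy and momentum. Then $r$ stays uniform within each cell, and the yields $Y_j=c_jr_j$ obey
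\begin{equation}
\dot Y_j=\kappa\,\nu_j\,(R_\alpha-R_{\alpha'})\ ,
\label{eq:massaction}
\end{equation}
where $\kappa>0$ and $\nu_j$ is the net number of particles that the reaction adds to cell $j$. Each construction has finitely many steps of finite duration. By scaling up all the rates, we fit it into an arbitrarily short interval after reheating, during which the expansion is negligible. All the rates are then switched off, and the yields survive to the present.

\subsection{Pair production}

Two degenerate species with equal $c_j$ already give an overshoot. Let $\emptyset\leftrightarrow1+1$ equilibrate first, so that $r_1=1$ and $r_2=0$. Next let the coannihilation $\emptyset\leftrightarrow1+2$ act alone. It stops at $r_1r_2=1$, where $r_1=(1+\sqrt5)/2$. Finally, $\emptyset\leftrightarrow2+2$ raises $r_2$ to unity. The total yield is $(3+\sqrt5)/4\simeq1.31$ times its equilibrium value.

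To approach the factor $2$, we imitate a counterflow heat exchanger. Take $n$ cells with equal $c_j$. For $k=2,\dots,n$ in turn, and for each $k$ in the order $j=1,\dots,k-1$, run $\emptyset\leftrightarrow j+k$ until $r_j$ and $r_k$ have both risen by $1/(2\sqrt{jk})$. At the end of this step,
\begin{equation}
r_k=\sum_{l\le j}\frac{1}{2\sqrt{lk}}<\sqrt{\frac jk}\ ,\qquad
r_j=\sum_{l\le k,\;l\ne j}\frac{1}{2\sqrt{lj}}<\sqrt{\frac kj}\ .
\end{equation}
Hence $r_jr_k<1$ throughout the step, and it is completed in a finite time. The final ratio of the total yield to its equilibrium value is
\begin{equation}
\frac1n\sum_jr_j=\frac{1}{2n}\left[\Big(\sum_{l=1}^n\frac{1}{\sqrt l}\Big)^2-\sum_{l=1}^n\frac1l\right]\;\longrightarrow\;2\qquad(n\to\infty)\ .
\end{equation}

\subsection{Multi-particle reactions}
\label{ssec:multi}

In terms of the cells, the free energy is
\begin{equation}
F=\sum_jc_j\,h(r_j),\qquad h(r)=r(\ln r-1),\qquad\frac{\partial F}{\partial Y_j}=\ln r_j\ .
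\end{equation}
Since $\nu\cdot\nabla F=\ln(R_{\alpha'}/R_\alpha)$, Eq.~\eqref{eq:massaction} moves the state along the integer vector $\nu$ for as long as $F$ has a negative slope in that direction. Now consider a smooth path of finite length, with all $Y_j>0$, along which $F$ has a strictly negative derivative. A sufficiently fine polygon with rational vertices approximates it and has the same property. Each edge of the polygon is parallel to an integer vector, and so is traversed in a finite time by a single reaction. We therefore only need to find a descending path that goes around the equilibrium point, in the sense of refs.~\cite{GorbanOver,GorbanTree}.

Let cell $0$ be a small part of the phase space of the lightest species. It will store the free energy that is released while the other cells fill up. Let the cells $j\ge1$ be the remaining phase space of each species. We aim at
\begin{equation}
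Y_j^*=c_j\,e^{\lambda_*m_j}\quad(j\ge1),\qquad N\equiv\sum_{j\ge1}Y_j^*\ ,
\end{equation}
where $\lambda_*$ solves Eq.~\eqref{eq:root} with the $c_j$ in place of the $Y_i^{\rm eq}$. By that equation, the state $Y_j=\tau Y_j^*$ contributes exactly $N\tau\ln\tau$ to $F$.

Fix $\tau_1\in(0,1)$. Choose $\tau_0>0$ so small that $\tau_0e^{\lambda_*m_j}<1$ for all $j$, and that $\tau\ln\tau\le\tau_0\ln\tau_0$ on $[\tau_0,\tau_1]$. Let $P$ be the point with $Y_j=\tau_0Y_j^*$ and $r_0=\bar r$, where $\bar r>1$ is so close to unity that $\sum_{j\ge0}Y_j\ln r_j<0$ at $P$. Along the straight line from the empty state to $P$,
\begin{equation}
\frac{d}{d\theta}F(\theta P)=\sum_{j\ge0}Y_j\ln(\theta r_j)<0\qquad(0<\theta\le1)\ ,
\end{equation}
with $Y_j$ and $r_j$ evaluated at $P$. A single reaction $\emptyset\leftrightarrow\alpha'$ thus takes the system to a rational point arbitrarily close to $P$.

From $P$, we continue along $Y_j=\tau Y_j^*$ for $\tau_0\le\tau\le\tau_1$, with $r_0(\tau)>1$ defined by
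\begin{equation}
c_0\,h(r_0)=c_0\,h(\bar r)+N\,(\tau_0\ln\tau_0-\tau\ln\tau)-\delta\,(\tau-\tau_0),\qquad0<\delta<c_0\,[h(\bar r)+1]\ .
\end{equation}
The right side exceeds $-c_0$, and $h$ maps $(1,\infty)$ onto $(-1,\infty)$ with a positive derivative. The path is therefore well defined and smooth, and along it $dF/d\tau=-\delta<0$. At its end,
\begin{equation}
\frac{\rho_{\rm DM}}{s_0}\ge\tau_1\sum_{j\ge1}m_jY_j^*=\frac{\tau_1}{\lambda_*}\sum_{j\ge1}c_j\,e^{\lambda_*m_j}\ .
\end{equation}
This tends to $\mathcal M$ as $\tau_1\to1$ and $c_0\to0$. Together with Eq.~\eqref{eq:main}, in which $B$ may be omitted for Maxwell--Boltzmann statistics, we have shown that for every spectrum
\begin{equation}
\mathcal M\;\le\;\sup\,\frac{\rho_{\rm DM}}{s_0}\;\le\;\mathcal R\,e^{3/\xR}\,\mathcal M\ ,
\label{eq:sandwich}
\end{equation}
where the supremum runs over all collision terms obeying Eq.~\eqref{eq:unit}.

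\subsection{Three-particle reactions}

The reactions just used can have a high multiplicity, but this is inessential. Suppose that an edge of the polygon requires $X_1+\dots+X_p\leftrightarrow X_1'+\dots+X_q'$. We set aside new and empty cells $L_1,\dots,L_{p+q-1}$, each with an equilibrium yield $\epsilon$, and run instead the chain
\begin{equation}
L_{l-1}+X_l\leftrightarrow L_l\quad(1\le l\le p),\qquad L_{p+l-1}\leftrightarrow L_{p+l}+X_l'\quad(1\le l\le q)\ ,
\end{equation}
with $L_0=L_{p+q}=\emptyset$. No link involves more than three dark particles. We claim that the chain traverses the same edge, up to an error that vanishes with $\epsilon$.

First, $F$ does not increase and each cell contributes at least $-c_j$ to it. So $Y_L[\ln(Y_L/\epsilon)-1]$ is bounded independently of $\epsilon$, and $Y_L\to0$ uniformly in time as $\epsilon\to0$. But $Y_{L_l}$ is the difference between the net numbers of events in the links $l$ and $l+1$. All the links therefore advance together, and the original cells stay within $o(1)$ of the line containing the edge.

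Second, the state cannot retreat along this line by more than $o(1)$. That would raise the free energy of the original cells by a finite amount, whereas the new cells can supply at most $(p+q)\epsilon$. On the first edge, a retreat is excluded by $Y_j\ge0$.

Third, the state cannot stay forever short of the end of the edge. Since $F$ is bounded below, $\dot F$ tends to zero along some sequence of times. The trajectory then has a limit point at which every link is balanced. Combining the balance conditions along the chain gives $R_\alpha=R_{\alpha'}$ at that point. However, $R_\alpha>R_{\alpha'}$ in a neighbourhood of the edge, which is a contradiction for small $\epsilon$.

There are finitely many edges, and the strict inequalities survive small changes in the starting points and in the $c_j$. Equation~\eqref{eq:sandwich} therefore holds even if the supremum is restricted to reactions among at most three dark particles. For a single mass, constant $g_{*s}$ and $\xR\to\infty$, the optimal factor thus jumps from $2$ to $e$ when three-particle reactions are admitted, and higher multiplicities add nothing.

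\section{Phenomenology}
\label{sec:pheno}

The observed abundance, $\Omega h^2=0.12$~\cite{Planck}, corresponds to $\rho_{\rm DM}/s_0=4.37\times10^{-10}$~GeV. Any $\TR$ for which the right side of Eq.~\eqref{eq:main} falls below this value is excluded, whatever the interactions. The numbers below are evaluations of this closed-form condition.

\subsection{The minimum reheating temperature}

Consider $g$ states of mass $m$. The standard estimate
\begin{equation}
K_2(x)\le\sqrt{\frac{\pi}{2x}}\;e^{-x}\Big(1+\frac{15}{8x}+\frac{105}{128x^2}\Big)\le\sqrt{\frac{\pi}{2x}}\;e^{-x+15/(8x)}
\end{equation}
turns Eq.~\eqref{eq:single} into
\begin{equation}
\xR-\frac32\ln\xR-\frac{39}{8\,\xR}\;\le\;20.62+\ln\left(\frac{g\,B\,\mathcal R}{g_{*s}(\TR)}\,\frac{m}{\rm GeV}\right).
\label{eq:floor}
\end{equation}
The left side increases with $\xR$, so this is a lower limit on $\TR$.

Table~\ref{tab:x} shows the outcome for the parameters of ref.~\cite{Drees07}. The general limit, $\TR\ge m/26.52$, lies only about $13\%$ below the one found there for a single $s$- or $p$-wave annihilation. By Eq.~\eqref{eq:sandwich}, some collision term reproduces the observed abundance at $\xR=26.39$. The lowest temperature allowed in our class of kinetics is thus determined to within $0.5\%$.

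\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}
\hline
Kinetics & Ceiling on $Y_\infty/Y^{\rm eq}(\TR)$ & Largest $\xR$\\
\hline
One rate equation, $\langle\sigma v\rangle=a+6b/x$~\cite{Drees07} & numerical & $23$\\
One rate equation, any $\langle\sigma v\rangle(T)$ & $1$ & $25.34$\\
Pair reactions, Eq.~\eqref{eq:two} & $2$ & $26.07$\\
Arbitrary reactions, Eq.~\eqref{eq:sandwich} & $e$ to $e^{1+3/\xR}$ & $26.39$ to $26.52$\\
\hline
\end{tabular}
\caption{The largest $m/\TR$ compatible with the observed abundance, for $m=100$~GeV, $g=2$ and a constant $g_{*s}=90$. The first row uses the range $0.08<\Omega h^2<0.12$, and the others use $\Omega h^2=0.12$. The second row is the elementary bound recalled in Section~\ref{sec:intro}.}
\label{tab:x}
\end{table}

\subsection{The vector-mediator benchmarks}

Reference~\cite{CJS} considers a Dirac fermion ($g=4$) with (a) $m_\chi=2$~TeV, $m_V=500$~GeV and (b) $m_\chi=500$~GeV, $m_V=2$~TeV. The mediator couples to SM fermions with $g_f=0.1$. Its decay rate far exceeds $H$, and we count it as a part of the bath, so that $m=m_\chi$.

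For $\TR\ge10$~GeV, the SM equation of state~\cite{Borsanyi} satisfies $g_{*s}(\TR)\ge80$, as well as $g_{*s}(T)\ge g_{*s}(\TR)\sqrt{T/\TR}$ for $T<\TR$. Inserting the latter in Eq.~\eqref{eq:R} and integrating by parts,
\begin{equation}
\mathcal R\le\int_0^\infty du\,\frac{\sqrt{1+u/\xR}}{(1+u)^2}\le1+\frac{\ln(4\xR)}{2\sqrt{\xR(\xR-1)}}<1.1\qquad(\xR\ge25)\ .
\end{equation}
The right side of Eq.~\eqref{eq:floor} is then at most $25.32$ for (a) and $23.94$ for (b). This gives $\xR<30.7$ and $\xR<29.2$ respectively, or
\begin{equation}
\TR>65~{\rm GeV}\quad\text{for (a)},\qquad\TR>17~{\rm GeV}\quad\text{for (b)}\ .
\label{eq:bench}
\end{equation}
For $\TR<10$~GeV, the bound $\mathcal R/g_{*s}(\TR)\le1/3.9$ suffices to violate Eq.~\eqref{eq:floor} by a wide margin.

These limits hold for every value of the dark coupling. They survive the loss of kinetic equilibrium, DM self-scattering and the addition of any further operator. Reference~\cite{CJS} quotes minimum temperatures of roughly $60$ and $20$~GeV, and identifies them with the freeze-out temperatures of $73$ and $20$~GeV. The latter pair is consistent with Eq.~\eqref{eq:bench}. The value of $60$~GeV, though, cannot be taken literally: at that temperature, no interaction of a 2~TeV Dirac fermion gives more than $\Omega h^2=0.009$.

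\subsection{Dependence on the spectrum and on the thermal history}

The mass that governs Eq.~\eqref{eq:main} is that of the lightest state that is out of equilibrium, which need not be the DM particle. If the DM is assembled from lighter dark constituents, for example, it is their mass that limits $\TR$. Heavier states matter very little. Setting $\lambda_0=1/m$, the term of a species $i$ relative to that of the lightest one is at most
\begin{equation}
\frac{g_i}{g}\Big(\frac{m_i}{m}\Big)^{3/2}\exp\left[-(\xR-1)\,\frac{m_i-m}{m}\right],
\end{equation}
because $\sqrt x\,e^xK_2(x)$ is a decreasing function. Only partners within a few $\TR$ of the lightest state contribute appreciably, and their number enters Eq.~\eqref{eq:floor} through a logarithm. Halving the minimum temperature of Table~\ref{tab:x} would take about $10^{11}$ degenerate species.

Nor is it essential that reheating be instantaneous. Suppose that the temperature rises to $T_{\max}$ and never rises again, and that $a^3s$ does not decrease after the maximum. The first relation in Eq.~\eqref{eq:dF} does not use entropy conservation. During the heating, $D_t(\beta E)=\dot\beta E-\beta Hp^2/E\le0$, so $F\le0$ at $T_{\max}$. Afterwards, $aT$ does not decrease and
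\begin{equation}
\dot F\le\dot\beta\,W-F\,\frac{d\ln(a^3s)}{dt}\ .
\end{equation}
The function $F_+=\max(F,0)$ therefore starts from zero and obeys $\dot F_+\le\dot\beta W$. As Eq.~\eqref{eq:gibbs} holds with $F_+$ in place of $F$, the derivation of Section~\ref{ssec:general} goes through unchanged. Equations~\eqref{eq:main} and \eqref{eq:floor} then apply with $\TR$ replaced by $T_{\max}$.

\section{Summary and conclusions}
\label{sec:sum}

A minimum reheating temperature had been found in several DM models by varying a coupling and solving the rate equations. We have shown that such a minimum follows from unitarity and the mass spectrum alone. An empty dark sector starts with a limited amount of free energy, and the expansion allows very little more to be converted into particles. The resulting bound, Eq.~\eqref{eq:main}, covers freeze-in, freeze-out and any other mechanism described by the kinetic equations of Section~\ref{sec:relic}.

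The equilibrium yield at $\TR$ is not itself a ceiling. Pair reactions can exceed it by up to a factor of $2$, and reactions among three dark particles by a factor approaching $e$. Our constructions show that these constants are optimal when the rates can be chosen freely. Whether a realistic Lagrangian comes close to them remains open, and a specific model will generally need a somewhat higher temperature. The room for such model dependence is small, though, since the whole range in Table~\ref{tab:x} spans about $15\%$.

The limit can be evaded only by giving up one of its premises. This requires a source other than the bath, such as inflaton decay or a condensate; a bath that carries chemical potentials or is heated a second time; or dark masses that were smaller in the past. Barring these, once the lightest out-of-equilibrium dark states are identified, Eq.~\eqref{eq:main} gives a temperature that the Universe must have reached, with no need to measure any coupling.

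\end{document}
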